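\documentclass[reqno,12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness in an annulus]{A short proof of uniqueness for a semilinear equation in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cort\'azar, Garc\'ia-Huidobro, Herreros and Tanaka that the problem
$$\Delta u+f(u)=0\ \text{ in } A,\qquad u=0\ \text{ on }\partial A,$$
has at most one positive radial solution when $A\subset\mathbb R^n$ is an annulus and $f$ is subcritical and superlinear. We show that the phase curves of two solutions would have to be nested. In a bounded annulus this is ruled out by Sturm's argument. In the exterior of a ball the same estimate is incompatible with decay at infinity, and superlinearity is not needed.
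\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$, $0<a<b\le\infty$ and $A=\{x\in\mathbb R^n: a<|x|<b\}$. This note concerns positive radial solutions of $\Delta u+f(u)=0$ in $A$ with zero boundary values, that is, positive solutions of
\begin{equation}\label{R}
\begin{cases}
u''+\dfrac{n-1}{r}\,u'+f(u)=0, & a<r<b,\\[1ex]
u(a)=u(b)=0.
\end{cases}
\end{equation}
For $b=\infty$, $u(b)$ stands for the limit of $u$ at infinity. Writing $F(s)=\int_0^sf$, we work with the following hypotheses.
\begin{enumerate}
\item[$(f_1)$] $f\in C[0,\infty)\cap C^1(0,\infty)$ and $f(0)=0$.
\item[$(f_2)$] There are numbers $B,\beta$, with either $0<B<\beta$ or $B=\beta=0$, such that $f\le0$ on $[0,B]$, $f>0$ on $(B,\infty)$ and $F(\beta)=0$.
\item[$(f_3)$] $(F/f)'\ge\dfrac{n-2}{2n}$ on $(\beta,\infty)$.
\end{enumerate}

For $f(s)=s^p-s$, uniqueness was established through the work of Coffman \cite{coff}, Yadava \cite{y}, Tang \cite{ta}, and Felmer, Mart\'inez and Tanaka \cite{fmt}. Shioji and Watanabe \cite{sw} developed an approach based on a generalized Poho\v{z}aev identity. For general $f$, the following results show that the growth of $f$ matters.

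\medskip
\noindent{\bf Theorem A (Ni and Nussbaum \cite[Theorems 1.8 and 1.10]{nn}).}
{\it Let $n\ge3$. If $f\in C^1[0,\infty)$ and $0<f(s)<sf'(s)\le\frac n{n-2}f(s)$ for $s>0$, then no bounded annulus carries two positive radial solutions. If $f(s)=s^p+s^q$ with $1<p<\frac{n+2}{n-2}<q$, then some bounded annulus carries at least three.}
\medskip

The next two theorems are due to Cort\'azar, Garc\'ia-Huidobro, Herreros and Tanaka \cite{cght}. Our purpose is to give them a simpler proof.

\begin{thm}\label{annulus}
Suppose that $(f_1)$--$(f_3)$ hold, together with
\begin{enumerate}
\item[$(f_4)$] $f(s)\le(s-B)f'(s)$ for $s>B$ and, in case $B=0$, $f$ is not linear on any interval $[0,\varepsilon]$.
\end{enumerate}
Then, whenever $0<a<b<\infty$, there is at most one positive solution of \eqref{R}.
\end{thm}

\begin{thm}\label{exterior}
Suppose that $(f_1)$--$(f_3)$ hold with $B>0$. Then, whenever $a>0$ and $b=\infty$, there is at most one positive solution of \eqref{R}.
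\end{thm}

\noindent{\em Remark.} In \cite{cght} it is also assumed that $f'\in L^1(0,1)$ and, if $B>0$, that $f<0$ near $0$. We need neither. The second half of $(f_4)$ is stated there as $f(s)\not\equiv(s-B)f'(s)$ on $[B,\beta]$. For $B>0$ we do not need this either. For $B=0$ the interval is a point, and our wording is the weakest reading under which the theorem is true. Indeed, if $f(s)=\lambda s$ near $0$, then on an annulus with first Dirichlet eigenvalue $\lambda$ every small positive first eigenfunction is a solution.
\medskip

The proof in \cite{cght}, the only one we know in this generality, has seven steps. It asks whether the graphs of two solutions cross and, if they do, whether this happens above or below the height $\beta$. Several inequalities are then carried through the resulting cases. For $b=\infty$ a crossing has to be produced by a separate argument, which uses a further functional and the asymptotics of $r^{n-1}u'$.

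We never locate a crossing. Instead we prove one statement, valid under $(f_1)$--$(f_3)$ for finite and infinite $b$ alike:
\begin{quote}
\it If $u_1'(a)<u_2'(a)$, then $u_2$ is steeper than $u_1$ at every common positive height, both on the way up and on the way down.
\end{quote}
In other words, the curves $(u_i,u_i')$ in the phase plane are nested. On the way up, a single integration by parts treats all heights at once; this replaces the first two steps of \cite{cght} and their auxiliary lemma. For the way down, we integrate a Poho\v{z}aev identity across the maximum and put it in a form that can be compared term by term; this replaces the next three steps. At a first contact of the phase curves, the equation itself orders the two radii, so no prior knowledge of the position of the graphs is required. The exterior problem then takes only a few more lines.

The differential identities we use are known, and all of them occur in \cite{cght}. The function $P$ in Proposition \ref{ET} is due to Erbe and Tang \cite{et}. Its use together with a monotone quotient of fluxes comes from \cite{et,ps,st}, and stopping at the first height where two slopes agree is a familiar device in that literature. The estimate in Step one is an integrated form of the monotonicity of $r^{2n-2}(u'^2+2F(u))$, a functional of Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{cgy}. Below the height $\beta$, the function $w$ in Step two is that of Franchi, Lanconelli and Serrin \cite{fls}. The closing Sturm argument is the one in \cite{cght}. Our contribution is the reduction to nested phase curves and its direct proof. No result of these papers is assumed.

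Section \ref{prel} contains the facts about a single solution. Theorem \ref{annulus} is proved in Section \ref{sec3} and Theorem \ref{exterior} in Section \ref{sec4}.

\section{Preliminaries}\label{prel}

In this section $u$ is a positive solution of \eqref{R}, with $b\le\infty$, and $(f_1)$--$(f_2)$ hold. Since $(r^{n-1}u')'=-r^{n-1}f(u)$, the derivative $u'$ is continuous up to each finite endpoint. By $(f_2)$,
\begin{equation}\label{F}
F\le0\ \text{ on }[0,\beta],\qquad F\ \text{ is positive and increasing on }(\beta,\infty).
\end{equation}

\begin{prop}\label{shape}
We have $u'^2+2F(u)>0$ on $[a,b)$. There is $c\in(a,b)$ such that $u'>0$ on $[a,c)$, $u'<0$ on $(c,b)$, and $M:=u(c)>\beta$.
\end{prop}

\begin{proof}
The energy $I=u'^2+2F(u)$ satisfies $I'=-2(n-1)u'^2/r$, and $u$ is not constant on any interval $(r_0,b)$. Hence
$$I(r_0)>\lim_{r\to b}I(r)\ge2F(0)=0,\qquad a\le r_0<b.$$
At a zero of $u'$ in $[a,b)$ we thus have $F(u)>0$, so $u>\beta$ and $u''=-f(u)<0$. Every such zero is therefore an interior strict local maximum, and there is exactly one.
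\end{proof}

We take the height $s=u$ as independent variable. Let $\rho:[0,M]\to[a,c]$ and $\bar\rho:(0,M]\to[c,b)$ be the two inverses of $u$. Define the slopes and the fluxes by
$$v=u'(\rho),\qquad \bar v=-u'(\bar\rho),\qquad m=\rho^{n-1}v,\qquad \bar m=\bar\rho^{\,n-1}\bar v.$$
They are continuous, positive for $s<M$, and zero at $s=M$. For $0<s<M$ the equation gives, with $f=f(s)$,
\begin{align}
\rho'&=\frac1v, & v'&=-\frac{n-1}{\rho}-\frac fv, & (m^2)'&=-2\rho^{2n-2}f,\label{up}\\
\bar\rho'&=-\frac1{\bar v}, & \bar v'&=\frac{n-1}{\bar\rho}-\frac f{\bar v}, & (\log\bar m)'&=-\frac f{\bar v^2}.\label{down}
\end{align}
The first two equations in \eqref{up} form a system whose right side is continuous for $s\ge0$ and locally Lipschitz in $(\rho,v)\in(0,\infty)^2$. So $u'(a)$ determines $u$ near $a$. It then determines $u$ on all of $(a,b)$, because $f\in C^1(0,\infty)$.

\begin{prop}\label{ET}
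Suppose that $(f_3)$ also holds, so that $K:=2n(F/f)'-(n-2)\ge0$ on $(\beta,\infty)$. If $\beta\le t<M$ and $t>0$, then
\begin{multline}\label{id}
\Bigl(\bar\rho\,\bar v+2F\,\frac{\bar\rho}{\bar v}-2n\frac Ff\Bigr)(t)\\
=\frac1{\bar m(t)}\Bigl(\frac{m(\beta)^2}{\rho(\beta)^{n-2}}+\int_\beta^MKm\,ds\Bigr)
+\int_t^MK(s)\,\frac{\bar m(s)}{\bar m(t)}\,ds .
\end{multline}
\end{prop}

\begin{proof}
Where $u>B$, put
$$P(r)=r^n\bigl(u'^2+2F(u)\bigr)+2n\,\frac{F(u)}{f(u)}\,r^{n-1}u'.$$
The formulas for $I'$ and $(r^{n-1}u')'$ give $P'=K(u)\,r^{n-1}u'^2$. Integrating from $\rho(\beta)$ to $\bar\rho(t)$, and substituting $s=u(r)$ on each side of $c$, we get
$$P(\bar\rho(t))=P(\rho(\beta))+\int_\beta^MKm\,ds+\int_t^MK\bar m\,ds.$$
Here $P(\rho(\beta))=m(\beta)^2/\rho(\beta)^{n-2}$. For $\beta>0$ this holds because $F(\beta)=0<f(\beta)$. For $\beta=0$ it holds as a limit, because $F/f\to0$ as $s\to0$: this quotient is positive and nondecreasing by $(f_3)$, and its reciprocal $(\log F)'$ is unbounded near $0$. Division by $\bar m(t)$ gives \eqref{id}.
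\end{proof}

\section{Proof of Theorem \ref{annulus}}\label{sec3}

Suppose that $u_1$ and $u_2$ are different positive solutions of \eqref{R}. By Section \ref{prel} we may number them so that $0<u_1'(a)<u_2'(a)$. The quantities attached to $u_i$ carry the index $i$. Steps one to three use only $(f_1)$--$(f_3)$ and allow $b=\infty$.

\begin{prop}\label{one}{\bf (Step one)}
We have $M_1<M_2$. Moreover, $v_1<v_2$ and $\rho_1>\rho_2$ on $(0,M_1]$, and $m_1<m_2$ on $[\beta,M_1]$.
\end{prop}

\begin{proof}
Let $0<t\le\min\{M_1,M_2\}$ be such that $v_1<v_2$ on $[0,t)$; this is true for small $t$. Then $\rho_1'>\rho_2'>0$ on $(0,t)$. Hence $\rho_1>\rho_2$ on $(0,t]$, and $D=\rho_1^{2n-2}-\rho_2^{2n-2}$ satisfies $D(0)=0$ and $D'>0$ on $(0,t)$.

Put $\mu=\min\{2F(t),0\}$. By \eqref{F}, $2F(t)-2F(s)\ge\mu$ for $0\le s\le t$. Using $m_1(0)<m_2(0)$, \eqref{up} and an integration by parts, we find
$$m_2(t)^2-m_1(t)^2>\int_0^t2fD\,ds=\int_0^t\bigl(2F(t)-2F(s)\bigr)D'(s)\,ds\ge\mu D(t).$$
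That is,
\begin{equation}\label{inner}
\rho_1(t)^{2n-2}\bigl(v_1(t)^2+\mu\bigr)<\rho_2(t)^{2n-2}\bigl(v_2(t)^2+\mu\bigr).
\end{equation}
Now $v_1(t)^2+\mu\ge0$ by Proposition \ref{shape}, and $\rho_1(t)>\rho_2(t)$. So \eqref{inner} forces $v_1(t)<v_2(t)$.

Thus there is no first height at which $v_1=v_2$, and the above applies to every $t\in(0,\min\{M_1,M_2\}]$. In particular $v_2>0$ at the height $\min\{M_1,M_2\}$, so $M_1<M_2$. For $t\ge\beta$ we have $\mu=0$, and \eqref{inner} reads $m_1(t)<m_2(t)$.
\end{proof}

For the way down we use
$$w_i=\bar\rho_i\sqrt{\bar v_i^2+\min\{2F,0\}},$$
which is positive on $(0,M_i)$ by Proposition \ref{shape}.

\begin{prop}\label{two}{\bf (Step two)}
Let $0<t<M_1$ and suppose that $\bar v_1\le\bar v_2$ on $[t,M_1]$. Then $w_1(t)<w_2(t)$. If $t<\beta$, then more precisely
\begin{equation}\label{gap}
w_2(t)-w_1(t)\ge w_2(\beta)-w_1(\beta)>0.
\end{equation}
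\end{prop}

\begin{proof}
Let first $t\ge\beta$, so that $w_i(t)=\bar\rho_i(t)\bar v_i(t)$, and suppose that $w_1(t)\ge w_2(t)$. Since $\bar v_1(t)\le\bar v_2(t)$, at the height $t$ we have
$$\bar\rho_1\ge\bar\rho_2,\qquad \frac{\bar\rho_1}{\bar v_1}\ge\frac{\bar\rho_2}{\bar v_2},\qquad \bar m_1\ge\bar m_2 .$$
As $F(t)\ge0$, the left side of \eqref{id} is at least as large for $u_1$ as for $u_2$.

On the right side of \eqref{id}, the first term is strictly smaller for $u_1$, by Step one and $\bar m_1(t)\ge\bar m_2(t)$. The second term is no larger for $u_1$, because $M_1<M_2$ and, by \eqref{down},
$$\frac{\bar m_1(s)}{\bar m_1(t)}=\exp\Bigl(-\int_t^s\frac f{\bar v_1^2}\Bigr)\le\exp\Bigl(-\int_t^s\frac f{\bar v_2^2}\Bigr)=\frac{\bar m_2(s)}{\bar m_2(t)},\qquad t\le s<M_1 .$$
This is a contradiction, so $w_1(t)<w_2(t)$.

Now let $t<\beta$. By \eqref{down}, $(\bar v_i^2+2F)'=2(n-1)\bar v_i/\bar\rho_i$. Hence on $(t,\beta)$
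$$w_i'=(n-1)\theta_i-\frac1{\theta_i},\qquad\text{where }\ \theta_i=\Bigl(1+\frac{2F}{\bar v_i^2}\Bigr)^{-1/2}.$$
On this interval $F\le0$ and $\bar v_1\le\bar v_2$, so $\theta_1\ge\theta_2$ and $w_1'\ge w_2'$. This gives the first inequality in \eqref{gap}. The second is the case already proved, applied at the height $\beta$.
\end{proof}

\begin{prop}\label{three}{\bf (Step three)}
We have $\bar v_1<\bar v_2$ on $(0,M_1]$.
\end{prop}

\begin{proof}
By Step one, $\bar v_1(M_1)=0<\bar v_2(M_1)$. If the claim fails, let $t\in(0,M_1)$ be the largest height at which $\bar v_1=\bar v_2$. Then $\bar v_1'(t)\le\bar v_2'(t)$, which by \eqref{down} means $\bar\rho_1(t)\ge\bar\rho_2(t)$. Thus $w_1(t)\ge w_2(t)$, contrary to Step two.
\end{proof}

\begin{proof}[\bf Final step]
Assume now that $b<\infty$ and that $(f_4)$ holds. The difference $\bar\rho_2-\bar\rho_1$ tends to $0$ as $s\to0$, and its derivative $1/\bar v_1-1/\bar v_2$ is positive by Step three. Together with Step one, this gives
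$$\rho_2<\rho_1\le\bar\rho_1<\bar\rho_2\quad\text{on }(0,M_1].$$
Therefore $u_1<u_2$ on $(a,b)$.

Let $(p,q)$ be the interval on which $u_1>B$. By $(f_4)$, the function $g(s)=f(s)/(s-B)$ is nondecreasing for $s>B$. So the Wronskian
$$Z=r^{n-1}\bigl(u_1'(u_2-B)-u_2'(u_1-B)\bigr)$$
satisfies
$$Z'=r^{n-1}(u_1-B)(u_2-B)\bigl(g(u_2)-g(u_1)\bigr)\ge0\quad\text{on }(p,q).$$
At $p$ and $q$ we have $Z=r^{n-1}u_1'(u_2-B)$ and $u_2\ge B$, so $Z(p)\ge0\ge Z(q)$. Hence $Z\equiv0$ on $[p,q]$.

If $B>0$ this is impossible, since then $u_2(p)>u_1(p)=B$ and $u_1'(p)>0$. If $B=0$, then $Z'\equiv0$ shows that the monotone function $g$ is constant on $[u_1(r),u_2(r)]$ for each $r\in(a,b)$. So $g'=0$ on $(0,M_1]$, and $f$ is linear on $[0,M_1]$, contrary to $(f_4)$. Theorem \ref{annulus} is proved.
\end{proof}

\section{Proof of Theorem \ref{exterior}}\label{sec4}

Let $b=\infty$ and $B>0$, so that $\beta>0$. Suppose that there are two positive solutions, numbered as in Section \ref{sec3}. By Step three, \eqref{gap} holds for every $t\in(0,\beta)$. With $\delta=w_2(\beta)-w_1(\beta)>0$ we obtain
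$$\bar\rho_2(t)\,\bar v_2(t)\ge w_2(t)\ge\delta,\qquad 0<t<\beta.$$
This says that $u_2'(r)\le-\delta/r$ for all $r>\bar\rho_2(\beta)$. Integration gives $u_2(r)\to-\infty$ as $r\to\infty$, which contradicts $u_2>0$. \qed

\begin{thebibliography}{99}

\bibitem{coff} C. V. Coffman, \emph{Uniqueness of the positive radial solution on an annulus of the Dirichlet problem for $\Delta u-u+u^3=0$}, J. Differential Equations {\bf 128} (1996), 379--386.

\bibitem{cght} C. Cort\'azar, M. Garc\'ia-Huidobro, P. Herreros and S. Tanaka, \emph{On the uniqueness of solutions of a semilinear equation in an annulus}, arXiv:2009.04580 (2020).

\bibitem{cgy} C. Cort\'azar, M. Garc\'ia-Huidobro and C. Yarur, \emph{On the uniqueness of sign changing bound state solutions of a semilinear equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 28} (2011), 599--621.

\bibitem{et} L. Erbe and M. Tang, \emph{Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball}, J. Differential Equations {\bf 138} (1997), 351--379.

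\bibitem{fmt} P. Felmer, S. Mart\'inez and K. Tanaka, \emph{Uniqueness of radially symmetric positive solutions for $-\Delta u+u=u^p$ in an annulus}, J. Differential Equations {\bf 245} (2008), 1198--1209.

\bibitem{fls} B. Franchi, E. Lanconelli and J. Serrin, \emph{Existence and uniqueness of nonnegative solutions of quasilinear equations in $\mathbb R^n$}, Adv. Math. {\bf 118} (1996), 177--243.

\bibitem{nn} W.-M. Ni and R. D. Nussbaum, \emph{Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$}, Comm. Pure Appl. Math. {\bf 38} (1985), 67--108.

\bibitem{ps} P. Pucci and J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic operators}, Indiana Univ. Math. J. {\bf 47} (1998), 501--528.

\bibitem{st} J. Serrin and M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. {\bf 49} (2000), 897--923.

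\bibitem{sw} N. Shioji and K. Watanabe, \emph{A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations {\bf 255} (2013), 4448--4475.

\bibitem{ta} M. Tang, \emph{Uniqueness of positive radial solutions for $\Delta u-u+u^p=0$ on an annulus}, J. Differential Equations {\bf 189} (2003), 148--160.

\bibitem{y} S. L. Yadava, \emph{Uniqueness of positive radial solutions of the Dirichlet problems $-\Delta u=u^p\pm u^q$ in an annulus}, J. Differential Equations {\bf 139} (1997), 194--217.

\end{thebibliography}

\end{document}
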